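\documentclass[11pt,reqno]{article}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ntt}{Notations}

\newcommand{\na}{\mathbf{N}(Q)_{h,\hbar}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dq}{\overline{Q}}
\newcommand{\eL}{\varepsilon_\hbar(L_\hbar)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\underline{#1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the biquantization\\ of the necklace Lie bialgebra}
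\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Huang, Liu and Zhang [arXiv:2604.02853] showed that a two-parameter form
of Schedler's Hopf algebra is a biquantization, in Turaev's sense, of the
necklace Lie bialgebra of a quiver. We give a short, self-contained proof of
their theorem. A Wick-type formula shows that the algebra is free over
$k[h,\hbar]$, the quantization map is a convolution exponential, and the
Poisson bracket is recognized from its linear part. No computation of the
higher terms of this bracket is needed.

\noindent{\bf Keywords:} Necklace Lie bialgebra, Biquantization, Convolution
exponential

\noindent{\bf MSC2020:} 16T05, 17B62, 16S38
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note simplifies the proof that the necklace Lie bialgebra of a quiver has
a \emph{biquantization}. The cyclic paths in the double $\dq$ of a quiver $Q$
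span a Lie algebra $L$, found by Ginzburg \cite{Ginzburg} and by Bocklandt and
Le Bruyn \cite{BLB}. Schedler \cite{Schedler} made $L$ a Lie bialgebra and
quantized it by assigning heights to the arrows, and Ginzburg and Schedler
\cite{GS} described the resulting Hopf algebra by Moyal-type formulas.

The model for these constructions is Turaev's skein algebra of a thickened
surface \cite{Turaev}. It has two parameters, one deforming the product and
one deforming the coproduct, and Turaev called such a structure a
biquantization. Kassel and Turaev \cite{KT} obtained one, over a ring of power
series, for every finite-dimensional Lie bialgebra. For the necklace Lie
bialgebra the problem was solved by Chen, Huang, Liu and Zhang \cite{CHLZ},
with a two-parameter form $\na$ of Schedler's algebra. Karuo and Tsuji
\cite[Remark 5.4]{KaruoTsuji} have since recovered the case of one-vertex
quivers from an associated graded of Turaev's skein algebra.

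Most of the work in \cite{CHLZ} goes into identifying $\na$ modulo $h$ with
Turaev's Poisson bialgebra $\eL$. Following \cite[\S\S12--13]{Turaev}, the
authors pass to a shuffle algebra and expand a commutator as a sum over
colorings. They match some of the colorings with an explicit formula for the
bracket, and cancel the others by a lemma on orderings of directed graphs. We
show that all of these steps can be avoided.

\subsection{Main result}

The algebra $\na$, its coproduct and the maps below are those of \cite{CHLZ}.
All of them are defined in the text.

\begin{theorem}[Chen--Huang--Liu--Zhang \cite{CHLZ}]\label{main}
Let $Q$ be a finite quiver and $L$ its necklace Lie bialgebra over a field $k$
of characteristic zero. Then $\na$ is a bialgebra over $k[h,\hbar]$, and
\begin{equation}\label{square}
\begin{tikzcd}
\na \arrow[r,"p_h"] \arrow[d,"p_\hbar"'] \arrow[dr,"p"] & V_h(L_h) \arrow[d,"q_\hbar"]\\
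\eL \arrow[r,"q_h"'] & S(L)
\end{tikzcd}
\end{equation}
is a commutative diagram which is a reduced biquantization of $S(L)$, that is,
a biquantization of $L$.
\end{theorem}

Our proof rests on three observations.
\begin{enumerate}[label=(\arabic*),nosep]
\item A sum over contractions of arrows shows in a few lines that $\na$ is
free over $k[h,\hbar]$. We may therefore divide commutators by $h$.
\item The map $p_\hbar$ is the convolution exponential of the map that keeps
only one-component links. The Campbell--Hausdorff formula then says that
$p_\hbar$ preserves coproducts.
\item A Poisson bracket compatible with the coproduct of $\eL$ is determined
by its linear part. For the bracket induced by $\na$, this part is visibly the
necklace bracket.
\end{enumerate}

Each of these has a known source. The sum in (1) imitates Wick's normal
ordering \cite{Wick}. For $h=1$, freeness is due to Schedler, who used the
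Diamond Lemma; see \cite{GS,GS2} for related descriptions of his algebra, and
\cite{KaruoTsuji} for a freeness theorem in the skein setting. Exponentials of
infinitesimal characters are a standard tool for connected Hopf algebras (see
\cite{Manchon}). Statement (3) is the uniqueness part of
\cite[Theorem 11.4]{Turaev}, and its analogue for Poisson--Lie groups is
classical \cite{Drinfeld,LW}. The passage from a free bialgebra to brackets on
its quotients is as in \cite[\S1]{KT}. Our contribution is to combine these
tools so that they replace \cite[\S4]{CHLZ}. The verification of the bialgebra
axioms and the treatment of $p_h$ are condensed versions of arguments in
\cite{Schedler} and \cite[\S\S3, 5]{CHLZ}.

From the literature we take only the Campbell--Hausdorff formula and the
structures on $L$, $S(L)$, $V_h(L_h)$ and $\eL$ that are needed to state the
theorem. Everything about $\na$ is proved here.

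\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the definitions and proves (3).
Section \ref{sec:N} shows that $\na$ is a free module and a bialgebra.
Sections \ref{sec:quant} and \ref{sec:coquant} treat $p_\hbar$ and $p_h$
respectively, and Section \ref{sec:proof} assembles the diagram.

\begin{ntt}
We put $R=k[h,\hbar]$ and abbreviate $\na$ to $\N$. Tensor products are over
the ground ring of the objects involved. The source and target of an arrow $a$
are $a_s$ and $a_t$, and $a^*$ is its reverse in $\dq$. We write
$u\wedge w=u\otimes w-w\otimes u$. For a coproduct $\Delta$, the opposite
coproduct is $\Delta^{\op}$, the counit is $\epsilon$, and
$\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$.
\end{ntt}

\section{Lie bialgebras and their quantizations}\label{sec:prelim}

We describe $L$, recall what a biquantization is, and define the three other
corners of \eqref{square}.

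\subsection{The necklace Lie bialgebra}\label{sec:necklace}

A \emph{necklace} is a closed path in $\dq$ up to rotation, possibly a single
vertex. The necklaces form a basis of $L=k\dq/[k\dq,k\dq]$. For an arrow $a$
of $Q$ put $\langle a,a^*\rangle=1=-\langle a^*,a\rangle$, and let all other
pairs of arrows pair to zero.

We draw a necklace as an oriented circle carrying \emph{beads}, one for each
occurrence of an arrow. The beads cut the circle into \emph{arcs}, which are
labeled by vertices; a circle without beads is a single arc. A bead $x$ with
label $a$ has an incoming arc $x^-$ labeled $a_s$ and an outgoing arc $x^+$
labeled $a_t$. A monomial of $S(L)$ is a finite collection of such circles.

Two beads $x,y$ are \emph{opposite} if the pairing $\langle x,y\rangle$ of
their labels is nonzero. To \emph{smooth} an opposite pair, delete both beads,
join $x^-$ to $y^+$, and join $y^-$ to $x^+$. If $x$ and $y$ lie on different
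circles, this \emph{merges} the two circles. Otherwise it \emph{splits} their
circle into two, one containing $x^-$ and one containing $x^+$. The Lie
bialgebra structure of \cite{Ginzburg,BLB,Schedler} is
\begin{equation}\label{eq:L}
[\alpha,\beta]=\sum_{x\in\alpha,\ y\in\beta}\langle x,y\rangle\,(\alpha\beta)_{xy},
\qquad
\nu(\alpha)=\sum_{\{x,y\}\subset\alpha}\langle x,y\rangle\,
\alpha^-_{xy}\wedge\alpha^+_{xy}.
\end{equation}
Both sums run over opposite pairs. Here $(\alpha\beta)_{xy}$ is the merged
necklace, and $\alpha^\pm_{xy}$ is the piece of the split necklace that
contains $x^\pm$. The summand of $\nu$ is unchanged when $x$ and $y$ are
interchanged.

\subsection{Biquantization of a Lie bialgebra}

A \emph{Poisson bialgebra} is a commutative bialgebra with a Poisson bracket
satisfying
\begin{equation}\label{eq:poisson}
\Delta\{a,b\}=\sum\bigl(\{a_{(1)},b_{(1)}\}\otimes a_{(2)}b_{(2)}
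+a_{(1)}b_{(1)}\otimes\{a_{(2)},b_{(2)}\}\bigr).
\end{equation}
A \emph{co-Poisson bialgebra} is a cocommutative bialgebra with a Lie
cobracket $\nu$ that satisfies the co-Leibniz rule and
\begin{equation}\label{eq:copoisson}
\nu(ab)=\nu(a)\Delta(b)+\Delta(a)\nu(b).
\end{equation}
The symmetric algebra $S(L)$, with $L$ primitive, is both: its bracket and
cobracket are the extensions of \eqref{eq:L}.

\begin{definition}[Turaev \cite{Turaev}]\label{def:biq}
Let $\pi\colon A\to B$ be a surjective morphism of bialgebras.
\begin{enumerate}[label=(\arabic*),nosep]
\item Suppose that $B$ is Poisson and that $\pi$ is linear over the
specialization $h\mapsto0$ of ground rings. Then $\pi$ is a
\emph{quantization} if for all $a,b\in A$ one can write $ab-ba=hw$ with
$\pi(w)=\{\pi(a),\pi(b)\}$. It is \emph{reduced} if $\ker\pi=hA$.
\item Suppose that $B$ is co-Poisson and that $\pi$ is linear over
$\hbar\mapsto0$. Then $\pi$ is a \emph{coquantization} if for all $a\in A$ one
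can write $\Delta(a)-\Delta^{\op}(a)=\hbar u$ with
$(\pi\otimes\pi)(u)=\nu(\pi(a))$. It is \emph{reduced} if $\ker\pi=\hbar A$.
\end{enumerate}
A commutative diagram \eqref{square} is a \emph{reduced biquantization} of
$S(L)$ if $p_\hbar,q_\hbar$ are reduced quantizations, $p_h,q_h$ are reduced
coquantizations, $q_h$ preserves brackets, $q_\hbar$ preserves cobrackets, and
$\ker p=h\N+\hbar\N$.
\end{definition}

\subsection{Quantization and coquantization for $S(L)$}

Put $L_h=k[h]\otimes L$ and $L_\hbar=k[\hbar]\otimes L$. The $k[h]$-algebra
$V_h(L_h)$ is generated by $L$ subject to
$\alpha\beta-\beta\alpha=h[\alpha,\beta]$. It is a co-Poisson bialgebra in
which $L$ is primitive and the cobracket extends that of $L$
\cite[Theorem 7.4]{Turaev}. Setting $h=0$ gives the map $q_\hbar$.

Next let $L^*_\hbar=\Hom_{k[\hbar]}(L_\hbar,k[\hbar])$, with the Lie bracket
$[f,g]=(f\otimes g)\circ\nu$. Write the Campbell--Hausdorff series as
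$\log(e^fe^g)=\sum_{n\ge1}z_n(f,g)$, where $z_n$ is a Lie polynomial of degree
$n$, and put
\[
\mu_\hbar(f,g)=\sum_{n\geq1}\hbar^{n-1}z_n(f,g)=f+g+\tfrac{\hbar}{2}[f,g]+\cdots .
\]
This sum is finite on each necklace, because $\nu$ removes two beads. Regard
$S(L_\hbar)$ as an algebra of polynomial functions on $L^*_\hbar$. The
bialgebra $\eL$ is $S(L_\hbar)$ with the coproduct
$(\nabla_\hbar P)(f,g)=P(\mu_\hbar(f,g))$. Setting $\hbar=0$ gives the map
$q_h$. Let $\m$ be the ideal generated by $L$. By
\cite[Theorem 11.4]{Turaev}, $\eL$ is a Poisson bialgebra over $k[\hbar]$ for
a unique bracket such that
\begin{equation}\label{eq:linear}
\{\alpha,\beta\}\equiv[\alpha,\beta]\pmod{\hbar\m^2}\qquad(\alpha,\beta\in L).
\end{equation}
We rely on the uniqueness, so we include its proof.

\begin{lemma}\label{lem:unique}
At most one $k[\hbar]$-bilinear bracket makes $(S(L_\hbar),\nabla_\hbar)$ a
Poisson bialgebra and satisfies \eqref{eq:linear}.
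\end{lemma}

\begin{proof}
The difference $B$ of two such brackets is a derivation in each argument,
satisfies \eqref{eq:poisson}, and maps $L\times L$ into $\m^2$. Suppose that
$B\ne0$. These three properties persist when we divide $B$ by the highest
power of $\hbar$ dividing all its values and then set $\hbar=0$. We obtain a
nonzero biderivation $B_0$ of $S(L)$ satisfying \eqref{eq:poisson} for the
standard coproduct. As $\alpha,\beta\in L$ are primitive and $B_0$ kills $1$,
equation \eqref{eq:poisson} says that $P=B_0(\alpha,\beta)$ is primitive. Then
$P(2f)=2P(f)$, so $P$ is linear. But $P$ has no linear term, so $P=0$. Since
$L$ generates $S(L)$, we get $B_0=0$, a contradiction.
\end{proof}

\section{The bialgebra $\na$}\label{sec:N}

We first define the algebra and find a basis. We then define the coproduct and
check the axioms; the outcome is Theorem \ref{thm:bialg}.

\subsection{The algebra $\na$}

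A \emph{link} $X$ is a finite collection of circles as in
\S\ref{sec:necklace}, with a total order, the \emph{height}, on the set of all
its beads. Links are taken up to isomorphism. We write $|X|$ for the number of
circles, and call $X$ a \emph{knot} if $|X|=1$; thus vertices are knots.
Forgetting the heights gives a monomial $\sh X\in S(L)$, the \emph{shadow} of
$X$.

A \emph{matching} $M$ of $X$ is a set of disjoint opposite pairs of beads.
Smoothing all of them gives a link $X_M$, which does not depend on the order
of the smoothings. If there are $m$ merges and $s$ splits, put
$t(X,M)=h^m\hbar^s$. This is also independent of the order, since $m+s=|M|$
and $s-m=|X_M|-|X|$. Consequently
\begin{equation}\label{eq:t}
t(X,M\sqcup M')=t(X,M)\,t(X_M,M').
\end{equation}
For a single pair we write $X_{xy}$ and $t(X,xy)$.

\begin{definition}
The $R$-module $\N=\na$ is generated by the links, subject to
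\begin{equation}\label{eq:skein}
X-X'=\langle x,y\rangle\,t(X,xy)\,X_{xy}
\end{equation}
whenever $x$ lies directly below $y$ in $X$. Here $X'$ is $X$ with the heights
of $x$ and $y$ exchanged, and the right side is zero if $x,y$ are not
opposite. The product $XY$ is the union of $X$ and $Y$, with the beads of $Y$
above those of $X$. It respects \eqref{eq:skein}, and its unit is the empty
link.
\end{definition}

\begin{proposition}\label{prop:basis}
For each monomial $D$ in the necklaces, choose a link $\widehat D$ with shadow
$D$. The links $\widehat D$ form an $R$-basis of $\N$. In particular, $\N$ is
free, and it is generated as an $R$-algebra by the knots.
\end{proposition}

\begin{proof}
By \eqref{eq:skein}, two links with the same shadow differ by a combination of
links with fewer beads. So the $\widehat D$ span, by induction. For
independence, put
\[
\sigma(X)=\sum_M t(X,M)\,\sh{X_M}\ \in\ R\otimes S(L),
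\]
summed over the matchings in which the lower bead of every pair is labeled by
an arrow of $Q$. Consider $\sigma(X)-\sigma(X')$ in the situation of
\eqref{eq:skein}. The matchings not containing $\{x,y\}$ cancel. Those
containing it occur only for $X$ if $\langle x,y\rangle=1$, and only for $X'$
if $\langle x,y\rangle=-1$. By \eqref{eq:t}, their terms add up to
$t(X,xy)\sigma(X_{xy})$. Hence $\sigma$ respects \eqref{eq:skein} and is
defined on $\N$. As $\sigma(\widehat D)$ is $D$ plus terms with fewer beads,
the $\widehat D$ are independent. For the last assertion, take each
$\widehat D$ to be a product of knots.
\end{proof}

Let $K_1,K_2$ be knots with shadows $\alpha,\beta$. To turn $K_1K_2$ into
$K_2K_1$, move each bead of $K_1$ past each bead of $K_2$ exactly once. Then
\eqref{eq:skein} gives
\begin{equation}\label{eq:comm}
K_1K_2-K_2K_1=h\sum_{x\in\alpha,\ y\in\beta}\langle x,y\rangle\,K^{xy},
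\end{equation}
where $K^{xy}$ is a knot with shadow $(\alpha\beta)_{xy}$. We shall never need
to know its heights.

\subsection{The coproduct on $\na$}

\begin{definition}
An \emph{$n$-coloring} of a link $X$ is a matching $M$ together with a map $c$
from the arcs of $X$ to $\{1,\dots,n\}$ such that
\begin{enumerate}[label=(C\arabic*),nosep]
\item $c(z^-)=c(z^+)$ for every unmatched bead $z$;
\item $c(x^-)=c(y^+)<c(x^+)=c(y^-)$ for every $\{x,y\}\in M$ with $x$ below $y$.
\end{enumerate}
The equalities say that $c$ is constant on each circle of $X_M$. Let
$X^i_{M,c}$ be the link formed by the circles of color $i$. Let $\sgn(M)$ be
the product of the $\langle x,y\rangle$ over the pairs of $M$, with $x$ the
lower bead. Put
\begin{equation}\label{eq:Delta}
\Delta_n(X)=\sum_{(M,c)}\sgn(M)\,t(X,M)\;
X^1_{M,c}\otimes\cdots\otimes X^n_{M,c}\ \in\ \N^{\otimes n},
\end{equation}
and set $\Delta=\Delta_2$ and $\epsilon=\Delta_0$. Thus $\epsilon$ is the
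coefficient of the empty link, and $\Delta_1$ is the identity.
\end{definition}

Giving each bead $z$ the color $c(z^-)$ turns these into the colorings of
\cite[\S3.2]{CHLZ}, with the same coefficients.

\begin{lemma}\label{lem:well}
Each $\Delta_n$ respects the relation \eqref{eq:skein}.
\end{lemma}

\begin{proof}
The links $X$ and $X'$ have the same arcs. They also have the same colorings
with $\{x,y\}\notin M$, with the same coefficients. Unless $x$ and $y$ both
survive in the same tensor factor, such a coloring cancels in
$\Delta_n(X)-\Delta_n(X')$. There remain
\begin{enumerate}[label=(\roman*),nosep]
\item the common colorings in which $x,y$ are unmatched and have the same color;
\item the colorings of $X$ in which $x$ is matched with $y$;
\item the colorings of $X'$ in which $x$ is matched with $y$.
\end{enumerate}
In (i), we subtract the two terms using \eqref{eq:skein} in the factor
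containing $x$ and $y$. If $\langle x,y\rangle=0$, the result is zero and
(ii), (iii) do not occur, so we are done.

Suppose that $\langle x,y\rangle\neq0$. A coloring of $X_{xy}$ amounts to a
matching of the other beads and a map $c$ on the arcs of $X$, satisfying (C1)
and (C2) at the other beads, with
\[
c(x^-)=c(y^+)=i,\qquad c(x^+)=c(y^-)=j
\]
for some $i,j$. The cases $i=j$, $i<j$ and $i>j$ correspond bijectively to
(i), (ii) and (iii). In each case the contribution to
$\Delta_n(X)-\Delta_n(X')$ is $\langle x,y\rangle\,t(X,xy)$ times the
corresponding term of $\Delta_n(X_{xy})$. Indeed, the monomials agree by
\eqref{eq:t}, and in (iii) the extra sign is
$-\langle y,x\rangle=\langle x,y\rangle$.
\end{proof}

\subsection{Bialgebra conditions for $\na$}

\begin{theorem}\label{thm:bialg}
$(\N,\Delta,\epsilon)$ is a bialgebra over $R$, and the $\Delta_n$ are its
iterated coproducts.
\end{theorem}

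\begin{proof}
\emph{Coassociativity.} We show that applying $\Delta$ to the $i$-th factor of
$\Delta_n(X)$ gives $\Delta_{n+1}(X)$. Given an $(n+1)$-coloring $(M,c)$, let
$M'\subset M$ consist of the pairs whose two colors are $i$ and $i+1$, and let
$\bar c$ be obtained by identifying these two colors. Then
$(M\setminus M',\bar c)$ is an $n$-coloring of $X$, and $(M',c)$ is a
$2$-coloring of its $i$-th factor. Conversely, any $n$-coloring and any
$2$-coloring of its $i$-th factor combine to an $(n+1)$-coloring, since the
inequalities in (C2) survive when a color is divided into two consecutive
ones. These constructions are mutually inverse, and the terms agree by
\eqref{eq:t}.

\emph{Counit.} A $2$-coloring that uses only one color has $M=\varnothing$ by
(C2). Hence $(\epsilon\otimes\mathrm{id})\Delta=\mathrm{id}
=(\mathrm{id}\otimes\epsilon)\Delta$.

\emph{Multiplicativity.} Let $(M,c)$ be a coloring of $XY$. Going around the
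circles of $X$ gives
\[
\sum_{z\in X}\bigl(c(z^+)-c(z^-)\bigr)=0 .
\]
An unmatched bead contributes $0$, and so does a pair of $M$ inside $X$. A
bead of $X$ matched with a bead of $Y$ is the lower bead of its pair, so it
contributes a positive amount. There is therefore no such bead. The colorings
of $XY$ are thus the pairs of colorings of $X$ and of $Y$, and
$\Delta_n(XY)=\Delta_n(X)\Delta_n(Y)$.
\end{proof}

We also need the first terms of the coproduct of a knot $K$. For an opposite
pair with $x$ below $y$, let $K^\pm_{xy}$ be the circle of $K_{xy}$ containing
$x^\pm$. Summing over these pairs, we have
\begin{equation}\label{eq:knot}
\Delta(K)\equiv K\otimes1+1\otimes K
+\hbar\sum\langle x,y\rangle\,K^-_{xy}\otimes K^+_{xy}\pmod{\hbar^2}.
\end{equation}
The displayed terms are those with $|M|\le1$. If $|M|\geq2$, both colors
occur, so $1+s-m=|K_M|\ge2$. Together with $s+m\ge2$, this forces $s\ge2$.

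\section{The quantization $\na\to\eL$}\label{sec:quant}

We define $p_\hbar$ and state the result of this section, Theorem
\ref{thm:quant}. Its proof has two parts, one for the bialgebra structure and
one for the bracket.

\subsection{The map $p_\hbar$}

Let $h$ act by zero on $L_\hbar$ and on every $k[\hbar]$-algebra. Define an
$R$-linear map $q\colon\N\to L_\hbar$ by $q(X)=\sh X$ if $X$ is a knot, and
$q(X)=0$ for all other links. It respects \eqref{eq:skein}, because a merge
carries the factor $h$ and a split leaves at least two circles.

\begin{lemma}\label{lem:q}
For $a,b\in\N$ we have
\begin{align}
q(ab)&=q(a)\epsilon(b)+\epsilon(a)q(b),\label{eq:q1}\\
(q\otimes q)\bigl(\Delta(a)-\Delta^{\op}(a)\bigr)&=\hbar\,\nu(q(a)).\label{eq:q2}
\end{align}
\end{lemma}

\begin{proof}
A product of two links is a knot only if one is a knot and the other is empty,
which gives \eqref{eq:q1}. A coloring contributes to $(q\otimes q)\Delta(X)$
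only if it involves no merge and $|X_M|=2$. So either $|X|=2$ and
$M=\varnothing$, or $X$ is a knot and $M$ is a single pair. In the first case
$(q\otimes q)\Delta(X)$ is symmetric and $q(X)=0$. In the second, compare the
sum in \eqref{eq:knot} with \eqref{eq:L}.
\end{proof}

For a commutative $k[\hbar]$-algebra $A$, the module $\Hom_R(\N,A)$ is an
associative algebra with unit $\epsilon$ under the convolution
$(\varphi\star\psi)(a)=\sum\varphi(a_{(1)})\psi(a_{(2)})$. Suppose that
$\varphi_1,\dots,\varphi_n$ vanish at $1$. If $X$ has $\ell$ beads, then
$|X_M|\le|X|+\ell/2$, so $(\varphi_1\star\dots\star\varphi_n)(X)=0$ for
$n>|X|+\ell/2$. Such maps can therefore be substituted into identities between
noncommutative formal power series. Taking $A=S(L_\hbar)$, we define
\begin{equation}\label{eq:p}
p_\hbar=\exp_\star(q)=\sum_{n\ge0}\frac{q^{\star n}}{n!}\colon\ \N\longrightarrow\eL .
\end{equation}
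Since $q^{\star n}$ is $q^{\otimes n}\circ\Delta_n$ followed by
multiplication, this is the map $\mathrm{symm}\circ\mathcal J$ of
\cite[\S4.1]{CHLZ}.

\begin{theorem}\label{thm:quant}
The map $p_\hbar$ is a reduced quantization of the Poisson bialgebra $\eL$.
\end{theorem}

\subsection{Proof of quantization: the bialgebra structure}

\begin{proposition}\label{prop:iso}
The map $p_\hbar$ induces an isomorphism of bialgebras $\N/h\N\cong\eL$.
Moreover, for every knot $K$,
\begin{equation}\label{eq:pK}
p_\hbar(K)\equiv\sh K\pmod{\hbar\m^2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Products.} Expand $q^{\otimes n}(\Delta_n(a)\Delta_n(b))$ by
\eqref{eq:q1}. The counit axiom gives
$q^{\star n}(ab)=\sum_r\binom nr q^{\star r}(a)\,q^{\star(n-r)}(b)$, and so
$p_\hbar(ab)=p_\hbar(a)p_\hbar(b)$. Also $p_\hbar(1)=1$.

\emph{Coproducts.} For $f\in L^*_\hbar$ put
$\tilde f=f\circ q\in\Hom_R(\N,k[\hbar])$. The value of the polynomial
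$p_\hbar(a)$ at $f$ is $\exp_\star(\tilde f)(a)$. By \eqref{eq:q2},
$\tilde f\star\tilde g-\tilde g\star\tilde f=\hbar\,[f,g]\circ q$, and hence
$z_n(\tilde f,\tilde g)=\hbar^{n-1}z_n(f,g)\circ q$. The Campbell--Hausdorff
formula now reads
\[
\exp_\star(\tilde f)\star\exp_\star(\tilde g)
=\exp_\star\bigl(\mu_\hbar(f,g)\circ q\bigr).
\]
At $a\in\N$, the left side is the value of $(p_\hbar\otimes p_\hbar)\Delta(a)$
at $(f,g)$, and the right side is the value of $\nabla_\hbar p_\hbar(a)$ at
$(f,g)$. So these polynomials are equal. The counit is preserved because the
constant term of $p_\hbar(a)$ is the term $n=0$ of \eqref{eq:p}.

\emph{Bijectivity.} Insert \eqref{eq:Delta} into \eqref{eq:p}. A coloring of
$X$ with $M=\varnothing$ contributes only if $n=|X|$ and all circles have
different colors. These $n!$ colorings together contribute $\sh X$. Every
other term has fewer beads. Thus $p_\hbar$ is unitriangular with respect to
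the $k[\hbar]$-basis $\{\widehat D\}$ of $\N/h\N$ given by Proposition
\ref{prop:basis} and the basis $\{D\}$ of $S(L_\hbar)$, so it is bijective
modulo $h$.

Finally, for a knot $K$, the terms of \eqref{eq:p} with $n\ge2$ lie in $\m^2$
and involve at least one split. This gives \eqref{eq:pK}.
\end{proof}

\subsection{Proof of quantization: the bracket}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By Proposition \ref{prop:iso}, $p_\hbar$ is onto with kernel $h\N$, and all
commutators of $\N$ lie in $h\N$. Since $\N$ is free, the formula
\[
\{p_\hbar(a),p_\hbar(b)\}'=p_\hbar\bigl(h^{-1}(ab-ba)\bigr)
\]
defines a $k[\hbar]$-bilinear bracket on $\eL$. The theorem asserts that this
is Turaev's bracket, so we check the hypotheses of Lemma \ref{lem:unique}.

Skew-symmetry and the Jacobi and Leibniz rules are inherited from the
commutator. In the free module $\N\otimes\N$ we have
\begin{multline*}
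\Delta(ab-ba)=\sum\bigl((a_{(1)}b_{(1)}-b_{(1)}a_{(1)})\otimes a_{(2)}b_{(2)}\\
+b_{(1)}a_{(1)}\otimes(a_{(2)}b_{(2)}-b_{(2)}a_{(2)})\bigr).
\end{multline*}
Dividing by $h$ and applying $p_\hbar\otimes p_\hbar$ gives \eqref{eq:poisson}.

It remains to prove \eqref{eq:linear}. As $\epsilon$ kills commutators,
$\{-,-\}'$ takes its values in $\m$. By the Leibniz rule, $\hbar\m^2$ is then
a Poisson ideal. Let $K_1,K_2$ be knots with shadows $\alpha,\beta$. Using
\eqref{eq:pK}, then \eqref{eq:comm}, then \eqref{eq:pK} again, we find modulo
$\hbar\m^2$ that
\[
\{\alpha,\beta\}'\equiv\{p_\hbar(K_1),p_\hbar(K_2)\}'
=\sum\langle x,y\rangle\,p_\hbar(K^{xy})
\equiv\sum\langle x,y\rangle\,(\alpha\beta)_{xy}=[\alpha,\beta].\qedhere
\]
\end{proof}

\section{The coquantization $\na\to V_h(L_h)$}\label{sec:coquant}

We now reduce modulo $\hbar$. Here the knots become primitive, and the basis
of Proposition \ref{prop:basis} identifies the quotient.

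\begin{theorem}\label{thm:coquant}
There is a unique algebra morphism $p_h\colon\N\to V_h(L_h)$, linear over
$\hbar\mapsto0$, which sends each knot to its shadow. It is a reduced
coquantization of $V_h(L_h)$.
\end{theorem}

\begin{proof}
By \eqref{eq:skein}, the class of a knot in $\N/\hbar\N$ depends only on its
shadow. This defines a linear map $\eta\colon L\to\N/\hbar\N$, and by
\eqref{eq:comm} it extends to a morphism of $k[h]$-algebras
$\eta\colon V_h(L_h)\to\N/\hbar\N$. Fix a total order on the necklaces. The
ordered monomials span $V_h(L_h)$ over $k[h]$, and their images under $\eta$
form a basis by Proposition \ref{prop:basis}. So $\eta$ is an isomorphism. Let
$p_h$ be the projection $\N\to\N/\hbar\N$ followed by $\eta^{-1}$. It is onto,
with kernel $\hbar\N$. The knots generate $\N$, so $p_h$ is unique. They are
primitive modulo $\hbar$ by \eqref{eq:knot}, so $p_h$ is a morphism of
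bialgebras.

As $V_h(L_h)$ is cocommutative and $\N\otimes\N$ is free, there is a unique
$R$-linear map $u\colon\N\to\N\otimes\N$ with $\Delta-\Delta^{\op}=\hbar u$.
It satisfies
\[
u(ab)=u(a)\Delta(b)+\Delta^{\op}(a)u(b).
\]
Comparing with \eqref{eq:copoisson}, we see that $(p_h\otimes p_h)\circ u$ and
$\nu\circ p_h$ obey the same product rule. They vanish at $1$, and they agree
on knots by \eqref{eq:knot} and \eqref{eq:L}. Hence they are equal, which is
the coquantization condition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorems \ref{thm:bialg}, \ref{thm:quant} and \ref{thm:coquant} settle the
statements about $\N$, $p_\hbar$ and $p_h$. The rest of Definition
\ref{def:biq} follows from them.

\begin{proof}[Proof of Theorem \ref{main}]
Both $q_h\circ p_\hbar$ and $q_\hbar\circ p_h$ are algebra morphisms that kill
$h$ and $\hbar$ and send each knot to its shadow (see \eqref{eq:pK}). They are
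therefore equal to a single map $p$, and \eqref{square} commutes.

By construction, $q_h$ and $q_\hbar$ are surjective bialgebra morphisms with
kernels $\hbar\,\eL$ and $hV_h(L_h)$. In particular,
$\ker p=p_h^{-1}(hV_h(L_h))=h\N+\hbar\N$. The map $q_h$ preserves brackets by
\eqref{eq:linear} and the Leibniz rule. The map $q_\hbar$ preserves cobrackets
by \eqref{eq:copoisson}, since it does so on $L$.

For $a,b\in\N$, write $ab-ba=hw$ and $\Delta(a)-\Delta^{\op}(a)=\hbar u$. Then
\begin{align*}
p_h(a)p_h(b)-p_h(b)p_h(a)&=h\,p_h(w),&
p(w)&=q_h\{p_\hbar(a),p_\hbar(b)\}=\{p(a),p(b)\},\\
(\nabla_\hbar-\nabla_\hbar^{\op})\,p_\hbar(a)&=\hbar\,(p_\hbar\otimes p_\hbar)(u),&
(p\otimes p)(u)&=(q_\hbar\otimes q_\hbar)\,\nu(p_h(a))=\nu(p(a)).
\end{align*}
Since $p_h$ and $p_\hbar$ are onto, the first line says that $q_\hbar$ is a
quantization, and the second that $q_h$ is a coquantization.
\end{proof}

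We close with a small computation and a comment on what it illustrates.

\begin{example}\label{ex:jordan}
Let $Q$ have one vertex $v$ and one loop $a$. The necklace $aa^*$ is the
shadow of two knots: $U_+$, in which $a$ is the lower bead, and $U_-$, in
which it is the upper one. We have
\[
U_+-U_-=\hbar v^2,\qquad
\Delta(U_\pm)=U_\pm\otimes1+1\otimes U_\pm\pm\hbar\,v\otimes v,\qquad
p_\hbar(U_\pm)=aa^*\pm\tfrac\hbar2v^2,
\]
where $v^2$ denotes two circles without beads. Let $K_1,K_2$ be knots with
shadows $aa$ and $a^*a^*$. Then $p_\hbar(K_1)=aa$ and $p_\hbar(K_2)=a^*a^*$,
and the four exchanges in \eqref{eq:comm} give
$K_1K_2-K_2K_1=h(2U_++2U_-)$. Hence $\{aa,a^*a^*\}=4\,aa^*$ in $\eL$, the
terms in $v^2$ having cancelled.
\end{example}

\begin{remark}[Where did the cancellations go?]
The terms in $v^2$ above come from colorings that match a bead of $K_1$ with a
bead of $K_2$. In general these are the non-primitive colorings of
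\cite[\S4.3]{CHLZ}, where their cancellation is proved directly. In our
argument their total contribution lies in $\hbar\m^2$ by \eqref{eq:pK}, and
Lemma \ref{lem:unique} shows that the coproduct already determines all terms
of the bracket in this ideal. So they never have to be computed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLB} R. Bocklandt and L. Le Bruyn, \emph{Necklace Lie algebras and
noncommutative symplectic geometry}, Math. Z. 240 (2002), 141--167.

\bibitem{CHLZ} X. Chen, M. Huang, M. Liu and J. Zhang, \emph{Biquantization of
the necklace Lie bialgebra}, arXiv:2604.02853.

\bibitem{Drinfeld} V. G. Drinfeld, \emph{Hamiltonian structures on Lie groups,
Lie bialgebras and the geometric meaning of the classical Yang--Baxter
equations}, Soviet Math. Dokl. 27 (1983), 68--71.

\bibitem{Ginzburg} V. Ginzburg, \emph{Non-commutative symplectic geometry,
quiver varieties, and operads}, Math. Res. Lett. 8 (2001), 377--400.

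\bibitem{GS} V. Ginzburg and T. Schedler, \emph{Moyal quantization and stable
homology of necklace Lie algebras}, Mosc. Math. J. 6 (2006), 431--459.

\bibitem{GS2} V. Ginzburg and T. Schedler, \emph{Differential operators and BV
structures in noncommutative geometry}, Selecta Math. (N.S.) 16 (2010),
673--730.

\bibitem{KaruoTsuji} H. Karuo and S. Tsuji, \emph{Quantized necklace Lie
algebras, graded quotients of HOMFLYPT skein algebras, and formality for genus
$0$ surfaces}, arXiv:2611.38603.

\bibitem{KT} C. Kassel and V. Turaev, \emph{Biquantization of Lie bialgebras},
Pacific J. Math. 195 (2000), 297--369.

\bibitem{LW} J.-H. Lu and A. Weinstein, \emph{Poisson Lie groups, dressing
transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990),
501--526.

\bibitem{Manchon} D. Manchon, \emph{Algebraic background for numerical
methods, control theory and renormalization}, arXiv:1501.07205.

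\bibitem{Schedler} T. Schedler, \emph{A Hopf algebra quantizing a necklace Lie
algebra canonically associated to a quiver}, Int. Math. Res. Not. 2005,
no. 12, 725--760.

\bibitem{Turaev} V. G. Turaev, \emph{Skein quantization of Poisson algebras of
loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\bibitem{Wick} G. C. Wick, \emph{The evaluation of the collision matrix},
Phys. Rev. 80 (1950), 268--272.

\end{thebibliography}

\end{document}
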